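\documentclass[a4paper]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\add}{\operatorname{add}\nolimits}
\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\Ext}{\operatorname{Ext}\nolimits}
\newcommand{\CM}{\operatorname{CM}\nolimits}
\newcommand{\Cok}{\operatorname{Cok}\nolimits}
\newcommand{\Ker}{\operatorname{Ker}\nolimits}
\newcommand{\Mat}{\operatorname{Mat}\nolimits}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Cluster tilting for plane curve singularities via linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Burban, Iyama, Keller and Reiten
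which decides when a reduced plane curve singularity has a cluster tilting
object, and which lists its rigid and cluster tilting objects.
An indecomposable rigid module with $r$ generators produces a local algebra
of dimension $r^2$ consisting of pairs of $r\times r$ matrices over the
residue field. Such an algebra has dimension at most $r^2-r+1$, so the module
is cyclic. The rest follows from the Smith normal form over a discrete
valuation ring and one $2\times2$ matrix.
The proof needs no assumption on the residue field or the characteristic.
\end{abstract}

\maketitle

\section*{Introduction}

Cluster tilting objects arose in the categorification of cluster algebras
\cite{BMRRT} and in higher Auslander-Reiten theory \cite{I}. A basic source
of examples is the stable category $\ul{\CM}(R)$ of maximal Cohen-Macaulay
modules over a reduced curve singularity $R=k[[x,y]]/(f)$. For $k$
algebraically closed of characteristic zero, Burban, Iyama, Keller and Reiten
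\cite[Th.~1.5]{BIKR} showed that $\ul{\CM}(R)$ has a cluster tilting object
precisely when all branches of the curve are smooth. If there are $n$ smooth
branches and no others, then there are $2^n-2$ indecomposable rigid objects
and $n!$ basic cluster tilting objects, each with $n-1$ summands.

In \cite{BIKR}, existence is proved with $2$-almost split sequences and
mutation, and the classification with the theory of tilting mutation over
endomorphism algebras. The necessity of smoothness is deduced from birational
geometry, through results of Van den Bergh \cite{V} and Katz \cite{Kat}.
Dao and Huneke \cite[Section 4]{DH} found a shorter, algebraic proof. Its
central step is that indecomposable rigid modules are cyclic. For this they
pass to the threefold $f+uv=0$ by Kn\"orrer periodicity, cut it down to a
surface singularity of type $A$, invoke the classification of Cohen-Macaulay
modules over that surface, lift idempotents, and then use the class group of
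the threefold. This step assumes an algebraically closed residue field of
characteristic different from two. Iyama and Wemyss \cite{IW} treated
arbitrary fields and non-reduced $f$ by means of Calabi-Yau reduction and
mutation. A recent treatment of the rings $uv=f$, within a study of tilting
bundles, is in \cite[Section 7]{T}.

The purpose of this article is to prove the whole theorem directly from a
presentation matrix. Let $A$ be a minimal $r\times r$ presentation matrix of
a module $M$ over the ambient regular ring, and consider the algebra of pairs
$(P,Q)$ with $PA=AQ$. If $M$ is rigid, then the constant terms of these pairs
form an algebra of dimension $r^2$. If $M$ is indecomposable, then this
algebra is local, and triangularizing its radical bounds the dimension by
$r^2-r+1$. Hence $r=1$. Beyond linear algebra we need only the
Auslander-Buchsbaum formula, the periodic resolution given by a matrix
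factorization, and the standard properties of complete local rings. In
particular the proof involves no Kn\"orrer periodicity, no classification of
modules over another ring, no class groups, no Auslander-Reiten duality and
no mutation.

Several ingredients are borrowed. From \cite{DH} we take the plan of
classifying the rigid modules first, and the idea of reducing an endomorphism
ring modulo an ideal and lifting idempotents. Our Lemma \ref{ext} and
Corollary \ref{chain} are versions of \cite[Lem.~4.4, Cor.~4.5(3)]{DH}, which
rest on \cite{HJ}. The module in Lemma \ref{singular} is an explicit variant
of the syzygy used in the proof of \cite[Th.~4.6]{DH}. For irreducible $f$,
Proposition \ref{cyclic} goes back to Huneke and Wiegand \cite{HW}, and
triangularizing a nilpotent algebra of matrices is classical. None of the
results of these papers is assumed. What we believe to be new is the dimension
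count in section \ref{rigid}, together with the short divisibility argument
of Lemma \ref{smooth}.

In section \ref{main} we state the results. In section \ref{matrices} we
translate the vanishing of $\Ext^1$ into a depth condition. Rigid objects are
classified in section \ref{rigid}, and cluster tilting objects in section
\ref{ct}. In section \ref{appl} we read off the numbers for simple and
minimally elliptic singularities.

All modules are finitely generated. A module is \emph{basic} if no
indecomposable summand is repeated, and $\add M$ consists of the direct
summands of finite direct sums of copies of $M$. Matrices act on column
vectors. Background on Cohen-Macaulay modules can be found in \cite{Y}.

\section{Main results}\label{main}

Throughout, $(S,\m)$ is a complete regular local ring of dimension two, with
$\m=(x,y)$ and residue field $k$. The main example is $S=k[[x,y]]$, for any
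field $k$. We fix pairwise non-associated prime elements $f_1,\dots,f_n$ of
$S$, where $n\ge1$, and put
\[f:=f_1\cdots f_n\quad\mbox{and}\quad R:=S/(f).\]
Since $R$ has dimension one, the category $\CM(R)$ of maximal Cohen-Macaulay
modules consists of the $R$-modules without nonzero submodules of finite
length. In particular it is closed under submodules. Its stable category is
written $\ul{\CM}(R)$.

\begin{definition}
Let $\mathcal C$ be $\CM(R)$ or $\ul{\CM}(R)$. An object $M$ of $\mathcal C$ is
\begin{itemize}
\item \emph{rigid} if $\Ext^1_R(M,M)=0$,
\item \emph{maximal rigid} if it is rigid and $\add M=\add N$ for every rigid
$N$ with $M\in\add N$,
\item \emph{cluster tilting} if for each $X\in\mathcal C$ the conditions
$X\in\add M$, $\Ext^1_R(M,X)=0$ and $\Ext^1_R(X,M)=0$ are equivalent.
\end{itemize}
\end{definition}

It is immediate that a cluster tilting object is maximal rigid.
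For a non-empty subset $I\subseteq\{1,\dots,n\}$ and a permutation
$w\in{\mathfrak S}_n$, we write
\[f_I:=\prod_{i\in I}f_i,\qquad S_I:=S/(f_I),\qquad
M_w:=\bigoplus_{i=1}^nS_{\{w(1),\dots,w(i)\}}.\]
The $S_I$ are indecomposable and have distinct annihilators, so they are
pairwise non-isomorphic. Hence so are the $M_w$. As in \cite{BIKR}, the
smoothness of all branches is labelled
\begin{itemize}
\item[(A)] $f_i\notin\m^2$ for $1\le i\le n$.
\end{itemize}
Every element of $\m\setminus\m^2$ is prime, so (A) holds if and only if $f$
is a product of elements of $\m\setminus\m^2$.

Parts (a) and (b) of the next result are proved in section \ref{rigid}, and
part (c) in section \ref{ct}. It contains \cite[Th.~4.1, Th.~4.2(a)]{BIKR}.

\begin{theorem}\label{main1}
Up to isomorphism, the following hold in $\CM(R)$.
\begin{itemize}
\item[(a)] The indecomposable rigid objects are the $S_I$
($\emptyset\ne I\subseteq\{1,\dots,n\}$).
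\item[(b)] The basic maximal rigid objects are the $M_w$
($w\in{\mathfrak S}_n$).
\item[(c)] If (A) holds, then the basic cluster tilting objects are the $M_w$
($w\in{\mathfrak S}_n$). Otherwise there is no cluster tilting object.
\end{itemize}
\end{theorem}

Passing to the stable category gives the following. For $S=k[[x,y]]$ with $k$
algebraically closed of characteristic zero, it contains
\cite[Th.~1.5]{BIKR}.

\begin{theorem}\label{main2}
\begin{itemize}
\item[(a)] Condition (A) is necessary and sufficient for the existence of a
cluster tilting object in $\ul{\CM}(R)$.
\item[(b)] The table counts isomorphism classes in $\ul{\CM}(R)$. Every basic
maximal rigid object, and so every basic cluster tilting object, has exactly
$n-1$ indecomposable summands.
\[\begin{array}{|c|c|c|c|}\hline
&\mbox{indec. rigid}&\mbox{basic max. rigid}&\mbox{basic cluster tilting}\\
\hline\hline
\mbox{(A) holds}&2^n-2&n!&n!\\ \hline
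\mbox{(A) fails}&2^n-2&n!&0\\ \hline
\end{array}\]
\end{itemize}
\end{theorem}

\section{Matrices and extensions}\label{matrices}

We first list the standard facts that will be used.
\begin{itemize}
\item By the Auslander-Buchsbaum formula, an $R$-module $M$ lies in $\CM(R)$
if and only if its projective dimension over $S$ is at most one. Its minimal
free resolution over $S$ then has the form
\[0\to S^r\xrightarrow{A}S^r\to M\to0,\]
where the entries of $A$ lie in $\m$. The two ranks agree because $fM=0$.
We call $A$ a \emph{minimal matrix} of $M$. It is unique up to
\emph{equivalence}, that is, up to multiplication by invertible matrices on
both sides.
\item Since $fM=0$, there is a matrix $B$ over $S$ with $AB=BA=f\cdot1$, and
\[\cdots\to R^r\xrightarrow{A}R^r\xrightarrow{B}R^r\xrightarrow{A}R^r\to M\to0\]
is a free resolution over $R$ \cite{Ei}, \cite[Ch.~7]{Y}.
\item Since $S$ is complete, idempotents lift from $\Lambda/\m\Lambda$ to
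$\Lambda$ for every module-finite $S$-algebra $\Lambda$
\cite[Section 21]{L}, and the Krull-Schmidt theorem holds for $R$-modules.
\end{itemize}

For $M,N\in\CM(R)$ and a minimal matrix $A$ of $M$, consider the $R$-module
\[E(M,N):=\Cok\bigl(\Hom_S(S^r,N)\xrightarrow{\ -\circ A\ }\Hom_S(S^r,N)\bigr)
=\Ext^1_S(M,N).\]

\begin{lemma}\label{ext}
We have $\Ext^1_R(M,N)=0$ if and only if $E(M,N)\in\CM(R)$.
\end{lemma}

\begin{proof}
Applying $\Hom_R(-,N)$ to the periodic resolution gives an exact sequence
\[0\to\Ext^1_R(M,N)\to E(M,N)\xrightarrow{\ -\circ B\ }\Hom_S(S^r,N)\simeq N^r.\]
If the first term is zero, then $E(M,N)$ is a submodule of $N^r$ and lies in
$\CM(R)$. Conversely, the first term has finite length, because the
localizations of the reduced ring $R$ at its non-maximal primes are fields.
So it is zero if $E(M,N)\in\CM(R)$.
\end{proof}

Let $X\in\CM(R)$ have minimal matrix $A$. The transposed matrix $A^t$ is a
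minimal matrix of a module $X^t:=\Cok A^t$ in $\CM(R)$, since
$A^tB^t=f\cdot1$. From the definition of $E$ we get
\begin{equation}\label{cyc}
E(S_I,X)\simeq X/f_IX\quad\mbox{and}\quad E(X,S_I)\simeq X^t/f_IX^t.
\end{equation}

\begin{corollary}\label{chain}
We have $\Ext^1_R(S_I,S_J)=0$ if and only if $I\subseteq J$ or
$J\subseteq I$.
\end{corollary}

\begin{proof}
By \eqref{cyc}, $E(S_I,S_J)\simeq S/(f_I,f_J)$. If $I$ and $J$ are
comparable, this is $S_{I\cap J}\in\CM(R)$. If not, then
$f_{I\setminus J}$ and $f_{J\setminus I}$ are coprime non-units. The submodule
generated by $f_{I\cap J}$ (where $f_\emptyset=1$) is isomorphic to
$S/(f_{I\setminus J},f_{J\setminus I})$, so it is nonzero of finite length.
Now apply Lemma \ref{ext}.
\end{proof}

\section{Rigid objects}\label{rigid}

The main result of this section is the following.

\begin{proposition}\label{cyclic}
Every indecomposable rigid module in $\CM(R)$ is cyclic.
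\end{proposition}

We need one fact from linear algebra. Subalgebras are understood to contain
the identity.

\begin{lemma}\label{local}
Let $r\ge1$, and let $\Gamma$ be a local $k$-subalgebra of
$\Mat_r(k)\times\Mat_r(k)$. Then $\dim_k\Gamma\le r^2-r+1$.
\end{lemma}

\begin{proof}
The non-units of $\Gamma$ form a nilpotent ideal $J$. Let $\Gamma$ act on
$V=k^r$ through either of the two factors. In a basis adapted to the
filtration $V\supseteq JV\supseteq J^2V\supseteq\cdots\supseteq0$, the ideal
$J$ acts by strictly upper triangular matrices. After a conjugation in each
factor, we may therefore assume that $J$ consists of pairs of strictly upper
triangular matrices.

Consider the linear map $\Gamma\to k^{r(r-1)+1}$ which sends $(P,Q)$ to the
entries of $P$ and $Q$ above the diagonal, together with the entry $P_{11}$.
If $(P,Q)$ is in the kernel, then $P$ and $Q$ are lower triangular and
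$\det P=0$. Thus $(P,Q)$ is a non-unit and lies in $J$. Hence $P$ and $Q$ are
also strictly upper triangular, so they are zero. The map is therefore
injective.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cyclic}]
Let $M$ be indecomposable and rigid, with a minimal matrix $A$ of size $r$.
Put $H:=\Mat_r(S)$, and define an $S$-linear map
\[\delta\colon H\times H\to H,\qquad(P,Q)\mapsto PA-AQ.\]
Its kernel $\Lambda:=\{(P,Q)\mid PA=AQ\}$ is an $S$-subalgebra of
$H\times H$. Put $\Gamma:=\Lambda/\m\Lambda$.

(i) \emph{$\Gamma$ is a subalgebra of $\Mat_r(k)\times\Mat_r(k)$ of dimension
$r^2$.}
We have $\Hom_S(S^r,M)=H/AH$, and so
\[E(M,M)=H/(AH+HA)=\Cok\delta.\]
As $M$ is rigid, this module lies in $\CM(R)$ by Lemma \ref{ext}, so it has
projective dimension at most one over $S$. Hence the image of $\delta$ is a
free $S$-module. Its rank is $r^2$, since it contains $fH=HBA$. It follows
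that $\Lambda$ is an $S$-module direct summand of $H\times H$, of rank
$2r^2-r^2=r^2$. The inclusion $\Lambda\subseteq H\times H$ therefore remains
injective modulo $\m$, which proves (i).

(ii) \emph{$\Gamma$ is local.}
Let $(P,Q)\in\Lambda$ be an idempotent. Then $P$ preserves $AS^r$ and induces
an idempotent endomorphism of $M$, which must be $0$ or $1$. Replacing
$(P,Q)$ by $(1-P,1-Q)$ if necessary, we assume that it is $0$. Then
$PS^r\subseteq AS^r\subseteq\m S^r$, and an idempotent matrix with entries in
$\m$ is zero. So $P=0$, and $AQ=0$ gives $Q=0$. Thus $0$ and $1$ are the only
idempotents of $\Lambda$. Since idempotents lift, the same holds for the
finite dimensional algebra $\Gamma$, which is therefore local.

By (i), (ii) and Lemma \ref{local} we have $r^2\le r^2-r+1$, that is, $r=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}(a) and (b)]
A minimal matrix of a nonzero cyclic module in $\CM(R)$ is a single non-unit
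dividing $f$, so the module is isomorphic to some $S_I$. Each $S_I$ is rigid
by Corollary \ref{chain}. Hence (a) follows from Proposition \ref{cyclic}.

Direct summands of rigid modules are rigid. So by (a) and Corollary
\ref{chain}, the basic rigid modules are the sums
$\bigoplus_{I\in\mathcal F}S_I$, where $\mathcal F$ is a chain of non-empty
subsets of $\{1,\dots,n\}$. Such a module is maximal rigid exactly when the
chain is maximal. The maximal chains are
\[\{w(1)\}\subset\{w(1),w(2)\}\subset\cdots\subset\{w(1),\dots,w(n)\}
\qquad(w\in{\mathfrak S}_n),\]
and this proves (b).
\end{proof}

\section{Cluster tilting objects}\label{ct}

By Theorem \ref{main1}(b), every basic cluster tilting object is one of the
$M_w$. It remains to show that $M_w$ is cluster tilting if and only if (A)
holds. Renumbering the $f_i$ does not affect (A), so we may take $w=1$. Put
\[g_0:=1,\qquad g_i:=f_1\cdots f_i,\qquad T:=M_1=\bigoplus_{i=1}^nS/(g_i).\]
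By Lemma \ref{ext} and \eqref{cyc}, every $X\in\CM(R)$ satisfies
\begin{align}
\Ext^1_R(T,X)=0&\iff X/g_iX\in\CM(R)\ \mbox{ for }1\le i\le n,\label{perp}\\
\Ext^1_R(X,T)=0&\iff\Ext^1_R(T,X^t)=0.\label{sym}
\end{align}
Moreover $X\in\add T$ if and only if a minimal matrix of $X$ is equivalent to
a diagonal matrix with diagonal entries among $g_1,\dots,g_n$. In particular,
$X\in\add T$ if and only if $X^t\in\add T$.

\begin{lemma}\label{smooth}
Assume (A). If $X\in\CM(R)$ and $\Ext^1_R(T,X)=0$, then $X\in\add T$.
\end{lemma}

\begin{proof}
We may assume that $X$ is indecomposable. Let $A$ be a minimal matrix of $X$,
of size $r$. Choose $j\in\{0,\dots,n\}$ maximal such that $g_j$ divides all
entries of $A$, and write $A=g_jA'$. We claim that some entry of $A'$ is a
unit.

If $j=n$, then $AB=f\cdot1$ gives $A'B=1$, and the claim is clear. Let $j<n$.
By (A), the ring $D:=S/(f_{j+1})$ is a discrete valuation ring. The reduction
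$\ol{A'}\in\Mat_r(D)$ of $A'$ is nonzero by the choice of $j$. Multiplication
by $g_j$ gives
\[\Cok\ol{A'}=\frac{S^r}{A'S^r+f_{j+1}S^r}\simeq
\frac{g_jS^r}{AS^r+g_{j+1}S^r}\subseteq X/g_{j+1}X.\]
By \eqref{perp}, $\Cok\ol{A'}$ has no nonzero submodule of finite length.
Hence the nonzero entries in the Smith normal form of $\ol{A'}$ are units.
As $\ol{A'}\ne0$, some entry of $\ol{A'}$ is a unit, and the claim follows.

Using a unit entry of $A'$ to clear its row and column, we see that $A$ is
equivalent to a block diagonal matrix with first block $(g_j)$. The entries
of $A$ lie in $\m$, so $j\ge1$. Thus $S/(g_j)$ is a nonzero direct summand of
$X$, and $X\simeq S/(g_j)$.
\end{proof}

\begin{lemma}\label{singular}
Assume that $f_j\in\m^2$ for some $j$. Then there is $X\in\CM(R)$ with
$\Ext^1_R(T,X)=0$ and $X\notin\add T$.
\end{lemma}

\begin{proof}
Write $f_j=xa+yb$ with $a,b\in\m$, and put
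\[A:=g_{j-1}\begin{pmatrix}x&-b\\ y&a\end{pmatrix},\qquad X:=\Cok A.\]
Since
$A\left(\begin{smallmatrix}a&b\\ -y&x\end{smallmatrix}\right)=g_j\cdot1$, the
matrix $A$ is injective and $g_jX=0$. So $X\in\CM(R)$, and $A$ is a minimal
matrix of $X$. We have
\[X/g_iX\simeq\begin{cases}(S/(g_i))^2&\mbox{if }i<j,\\
X&\mbox{if }i\ge j.\end{cases}\]
Hence $\Ext^1_R(T,X)=0$ by \eqref{perp}.

The ideal generated by the entries of a matrix is invariant under
equivalence. For a diagonal matrix with diagonal entries among
$g_1,\dots,g_n$ it is principal, because $g_i$ divides $g_{i+1}$. For $A$ it
is $g_{j-1}\m$, which is not principal. So $X\notin\add T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}(c)]
If (A) fails, then $T$ is not cluster tilting by Lemma \ref{singular}.
Suppose that (A) holds, and let $X\in\CM(R)$. If $X\in\add T$, then
$\Ext^1_R(T,X)$ and $\Ext^1_R(X,T)$ vanish because $T$ is rigid. If
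$\Ext^1_R(T,X)=0$, then $X\in\add T$ by Lemma \ref{smooth}. If
$\Ext^1_R(X,T)=0$, then $X^t\in\add T$ by \eqref{sym} and Lemma \ref{smooth},
and so $X\in\add T$. Thus $T$ is cluster tilting.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Isomorphism classes in $\ul{\CM}(R)$ correspond to isomorphism classes of
modules in $\CM(R)$ without nonzero free summands, compatibly with direct
sums. Since $R$ is Gorenstein, $\Ext^1_R(R,-)$ and $\Ext^1_R(-,R)$ vanish on
$\CM(R)$. So such a module $M$ is rigid, maximal rigid or cluster tilting in
$\ul{\CM}(R)$ if and only if $M\oplus R$ has the same property in $\CM(R)$.
Among the $2^n-1$ modules $S_I$, only $S_{\{1,\dots,n\}}=R$ is free, and it is
one of the $n$ indecomposable summands of each of the $n!$ modules $M_w$.
All assertions now follow from Theorem \ref{main1}.
\end{proof}

\section{Application to simple and minimally elliptic singularities}
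\label{appl}

In this section $S=k[[x,y]]$, with $k$ algebraically closed of characteristic
zero. We use the normal forms of \cite[Section 1]{BIKR}. The simple curve
singularities are
\[A_m\colon x^2+y^{m+1}\ \ (m\ge1),\qquad
D_m\colon y(x^2+y^{m-2})\ \ (m\ge4),\]
\[E_6\colon x^3+y^4,\qquad E_7\colon x(x^2+y^3),\qquad E_8\colon x^3+y^5.\]
The minimally elliptic ones are
\[T_{3,6}\colon y(y-x^2)(y-\lambda x^2),\qquad
T_{4,4}\colon xy(x-y)(x-\lambda y)\qquad(\lambda\ne0,1),\]
\[T_{p,q}\colon(x^{p-2}-y^2)(x^2-y^{q-2})\qquad
(p\le q,\ \tfrac1p+\tfrac1q<\tfrac12).\]
The next result recovers \cite[Th.~1.4]{BIKR} and the one-dimensional case of
\cite[Th.~1.3]{BIKR}, including its count of maximal rigid objects.

\begin{corollary}\label{table}
For these singularities, the numbers of indecomposable rigid, basic maximal
rigid and basic cluster tilting objects in $\ul{\CM}(R)$ are given below.
A basic maximal rigid object has $n-1$ indecomposable summands.
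\[\begin{array}{|l|c|c|c|c|}\hline
\mbox{type}&n&\mbox{indec. rigid}&\mbox{max. rigid}&\mbox{cluster tilting}\\
\hline\hline
A_m\ (m\mbox{ even}),\ E_6,\ E_8&1&0&1&0\\ \hline
A_m\ (m\mbox{ odd})&2&2&2&2\\ \hline
D_m\ (m\mbox{ odd}),\ E_7&2&2&2&0\\ \hline
D_m\ (m\mbox{ even})&3&6&6&6\\ \hline
T_{3,q}\ (q\mbox{ even})&3&6&6&6\\ \hline
T_{p,q}\ (p,q\mbox{ even})&4&14&24&24\\ \hline
T_{p,q}\ (p,q\mbox{ odd})&2&2&2&0\\ \hline
T_{p,q}\ (p\ge4,\ p+q\mbox{ odd})&3&6&6&0\\ \hline
\end{array}\]
\end{corollary}

\begin{proof}
For $s\ge2$, the element $x^2\pm y^s$ is a product of two non-associated
elements of $\m\setminus\m^2$ if $s$ is even, and is a prime in $\m^2$ if $s$
is odd. The elements $x^3+y^4$ and $x^3+y^5$ are primes in $\m^2$. This
determines $n$ and the validity of (A) in each case, and Theorem \ref{main2}
applies.
\end{proof}

We close with higher dimensions. Kn\"orrer periodicity \cite{Kn} provides a
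triangle equivalence between $\ul{\CM}(R)$ and the stable category of
\[k[[x,y,u_1,v_1,\dots,u_e,v_e]]/(f+u_1v_1+\cdots+u_ev_e)\]
for every $e\ge1$. Hence Theorem \ref{main2} and Corollary \ref{table} hold
for these rings as well, and in particular for all simple hypersurface
singularities of odd dimension. This remark is the only place where Kn\"orrer
periodicity is used.

\end{document}
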